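\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkP}{\mathfrak P}
\newcommand{\Rees}{\mathcal R}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

\title{Buchsbaum's problem for parameter modules}
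\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every rank $r$, we determine the Noetherian local rings $(A,\fkm)$ over which colength minus Buchsbaum-Rim multiplicity is the same for all parameter modules in $A^r$. Over these rings we compute the entire Buchsbaum-Rim function. They include the Buchsbaum rings, which answers a question of Hayasaka and Hyry, but their class grows strictly with $r$. An unmixed ring of dimension at least two belongs to it if and only if $\Hom_A(\fkm^{r-1},A)$ is a Buchsbaum module. It is equivalent to require that the first Buchsbaum-Rim coefficient be constant, or that all parameter modules of rank $r$ have Cohen-Macaulay blow-ups. We also characterize generalized Cohen-Macaulay rings by a sharp upper bound for the Buchsbaum-Rim function.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
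\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(A,\fkm)$ denotes a Noetherian local ring with residue field $k$ and dimension $d>0$. Fix $F=A^r$ with $r>0$, write $S$ for its symmetric algebra, and put $n=d+r-1$. Following Buchsbaum and Rim \cite{BR}, a submodule $N\subseteq\fkm F$ is a \emph{parameter module} if it has finite colength and is minimally generated by $n$ elements. Its Rees algebra $\Rees(N)=\bigoplus_\nu N^\nu$ is the subalgebra of $S$ generated by $N$. The \emph{Buchsbaum-Rim coefficients} are defined by
$$\ell(S_{\nu+1}/N^{\nu+1})=\sum_{i=0}^n(-1)^ie_i(F/N)\binom{\nu+n-i}{n-i}\qquad(\nu\gg0),$$
and $e(F/N)=e_0(F/N)$ is the \emph{Buchsbaum-Rim multiplicity}. We are concerned with the difference
$$\Delta_N(\nu)=\ell(S_{\nu+1}/N^{\nu+1})-e(F/N)\binom{\nu+n}{n}\qquad(\nu\geq0).$$
Over a Cohen-Macaulay ring it vanishes identically, by Brennan, Ulrich and Vasconcelos \cite[Theorem 3.4]{BUV}. Hayasaka and Hyry \cite{HH1,HH2} proved that it is never negative, and that a single zero forces $A$ to be Cohen-Macaulay.

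This leaves open what $\Delta_N$ is over other rings. In rank one, Buchsbaum asked whether $\ell(A/Q)-e(A/Q)$ is independent of the parameter ideal $Q$. The rings and modules for which it is are the \emph{Buchsbaum} rings and modules of St\"uckrad and Vogel \cite{SV}. Hayasaka and Hyry end \cite{HH1} by asking whether, over a Buchsbaum ring, $\ell(F/N)-e(F/N)$ is independent of $N$ in each fixed rank. We answer this by solving Buchsbaum's problem in every rank.

Put $h^i(A)=\ell(H^i_\fkm(A))$, and recall that $A$ is \emph{generalized Cohen-Macaulay} if $h^i(A)<\infty$ for $i<d$. We need the polynomials
$$b_1(\nu)=\binom{\nu+n}{n-1},\qquad b_p(\nu)=\binom{r+p-3}{r-1}\binom{\nu+n}{d-p}\binom{\nu+r+p-2}{\nu}$$
for $2\leq p\leq d$, and
$$\rho_i(\nu)=\sum_{p=i+1}^d(-1)^{p-i-1}b_p(\nu)\qquad(0\leq i<d).$$
We call $A$ \emph{unmixed} if all associated primes of $\widehat A$ have dimension $d$. The main result is the following.

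\begin{Theorem}\label{main}
Fix a rank $r>0$, and write $\widehat A$ as a quotient of a regular local ring $(P,\fkn)$.
\begin{enumerate}
\item[$(1)$] The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] The difference $\ell(F/N)-e(F/N)$ is the same for all parameter modules $N$ in $F=A^r$;
\item[$(ii)$] $A$ is generalized Cohen-Macaulay, and
$$\ell(S_{\nu+1}/N^{\nu+1})=e(F/N)\binom{\nu+n}{n}+\sum_{i=0}^{d-1}\rho_i(\nu)h^i(A)$$
for all parameter modules $N$ in $F$ and all $\nu\geq0$;
\item[$(iii)$] $\fkm H^0_\fkm(A)=0$, and $\Hom_P(\fkn^{r-1},\widehat A)$ is a Buchsbaum module.
\end{enumerate}
\item[$(2)$] If $A$ is unmixed and $d\geq2$, they are also equivalent to each of the following:
\begin{enumerate}
\item[$(iv)$] $\Hom_A(\fkm^{r-1},A)$ is a Buchsbaum module;
\item[$(v)$] $e_1(F/N)$ is the same for all parameter modules $N$ in $F$;
\item[$(vi)$] $\Proj\Rees(N)$ is Cohen-Macaulay for all parameter modules $N$ in $F$.
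\end{enumerate}
\end{enumerate}
\end{Theorem}

For $r=1$ the formula in (ii) is due to Schenzel \cite{Sch1} (see also Trung \cite{T}), the criterion (v) to Goto and Ozeki \cite{GO}, and the criterion (vi) to Goto \cite{G1}. In higher rank none of these conditions characterizes Buchsbaum rings.

\begin{Corollary}\label{hierarchy}
Let $\mathcal B_r$ be the class of rings satisfying $(i)$ in rank $r$. In every dimension $d\geq2$, and already among complete local domains, we have
$$\{\text{Buchsbaum rings}\}=\mathcal B_1\subsetneq\mathcal B_2\subsetneq\mathcal B_3\subsetneq\cdots.$$
Among rings of dimension one, and among rings of depth at least two, all these classes coincide. In particular, the question of Hayasaka and Hyry has an affirmative answer.
\end{Corollary}

The proof depends on an upper bound which is as rigid as the lower bound of \cite{HH2}.

\begin{Theorem}\label{bound}
Fix a rank $r>0$.
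\begin{enumerate}
\item[$(1)$] If $A$ is generalized Cohen-Macaulay, then
\begin{equation}\label{upper}
\Delta_N(\nu)\leq\sum_{i=0}^{d-1}\rho_i(\nu)h^i(A)
\end{equation}
for all parameter modules $N$ in $F$ and all $\nu\geq0$. Equality holds when $N\subseteq\fkm^sF$, for an integer $s$ depending only on $A$. Equality for one $\nu$ implies equality for all larger $\nu$.
\item[$(2)$] If moreover $\depth A>0$, then for each $N$ either \eqref{upper} is an equality for every $\nu\geq0$, or its two sides differ by at least $\binom{\nu+n-1}{n-1}$ for every $\nu\geq0$.
\item[$(3)$] If $A$ is not generalized Cohen-Macaulay, then for each $\nu\geq0$ the numbers $\Delta_N(\nu)$ are unbounded as $N$ varies. If in addition $A$ is unmixed, so are the numbers $-e_1(F/N)$.
\end{enumerate}
\end{Theorem}

Thus an unmixed ring is generalized Cohen-Macaulay exactly when $e_1(F/N)$ is bounded in some, equivalently every, fixed rank. For the rank one theory see \cite{CST,T,GGHOPV1}. Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos studied the boundedness and constancy of $e_1$ for parameter ideals in \cite{GGHOPV1,GGHOPV2}, and proposed carrying this study over to Buchsbaum-Rim coefficients in \cite[Section 8]{GGHOPV2}. Along the way we also settle the question left open in \cite[Remarks 3.3]{HH2}; see Corollary \ref{CM}.

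Our method is to treat all powers of $N$ at once, through a single complex over a polynomial ring, and to pair this complex with the local cohomology of $A$. Several ingredients are known. Specialization from the generic matrix is taken from \cite{HH1,HH2} and goes back to Buchsbaum and Rim. Resolutions of the powers of the generic module are in \cite{BE}, and the determinantal description of $\Rees(N)$ over a Cohen-Macaulay ring is classical (cf.\ \cite{BUV}). In Buchsbaum theory, the use of truncated complexes is due to Schenzel \cite{Sch2}, and that of syzygies of the residue field to Goto \cite{G2}.

Section 2 constructs the complex. Theorem \ref{bound} is proved in section 3, the first two parts in a more general form. Sections 4 and 5 contain the proof of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

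Lower indices on complexes are homological, and $M[-i]$ is the module $M$ placed in homological degree $-i$. For a bounded complex $C$ with homology of finite length, $\chi(C)$ is its Euler characteristic and
$$\chi_q(C)=\sum_{p\geq q}(-1)^{p-q}\ell(H_p(C)).$$
We will use the following theorem of Serre \cite[Ch.~IV, Appendix II]{Se}. Let $M\neq0$ be a finitely generated module over a local ring, and let $x$ be a sequence in the maximal ideal with $\ell(M/xM)<\infty$. Then the Koszul complex satisfies $\chi_1(x;M)\geq0$, with equality if and only if $x$ is $M$-regular.

Let $\psi$ be a $q\times n$ matrix over a Noetherian ring $R$. Let $\delta_a$ be the contraction of $\bigwedge R^n$ by the $a$-th row, and let $\Sigma_j$ be the module of forms of degree $j$ in variables $y_a$ indexed by the rows. For $t\geq0$ the \emph{generalized Koszul complex} $K(\psi;t)$ has terms
$$K_p=\textstyle\bigwedge^pR^n\otimes\Sigma_{t-p}\quad(0\leq p\leq t),\qquad K_p=\bigwedge^{q+p-1}R^n\otimes\Sigma_{p-t-1}\quad(p>t).$$
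The differential leaving $K_p$ is $\sum_a\delta_a\otimes y_a$ for $p\leq t$, the product of all the $\delta_a$ for $p=t+1$, and $\sum_a\delta_a\otimes y_a^{-1}$ for $p>t+1$. Here $y_a^{-1}$ kills the monomials not divisible by $y_a$. Invertible row and column operations do not change the isomorphism class of this complex, and the ideal $I_q(\psi)$ of maximal minors kills its homology. It is acyclic if $t\leq n-q+1$ and $I_q(\psi)$ has grade $n-q+1$ (see \cite[Theorem A2.10]{E} and \cite[Section 2]{HH1}).

Now fix $1\leq t\leq d$. Let $\phi=(c_{ij})$ be an $r\times n$ matrix over $R$, whose dimension is arbitrary for the moment. Put $S=R[y_1,\dots,y_r]$, and let $N\subseteq S_1$ be generated by the forms $f_j=\sum_ic_{ij}y_i$. We make $S$ an algebra over $R[T]=R[T_1,\dots,T_n]$ by $T_j\mapsto f_j$. Consider the $(r+1)\times n$ matrix
$$\Phi=\begin{pmatrix}-T\\ \phi\end{pmatrix},$$
and let $y_0$ be the variable of its first row. The complex $K=K(\Phi;t-1)$ lies in degrees $0,\dots,d-1$. Setting $y_0=1$ gives an $R[T]$-linear map $K_0\to S$. It kills the image of $K_1$, which is generated by multiples of the $f_j-T_jy_0$ if $t\geq2$, and is $I_{r+1}(\Phi)$ if $t=1$. Hence we have a complex
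\begin{equation}\label{complex}
0\to K_{d-1}\to\cdots\to K_0\to S\to0,
\end{equation}
with $S$ in homological degree zero. Give a basis element of $K_p$ in which $y_0$ has exponent $a$ the degree $t-1-a$ if $p<t$, and the degree $t+a$ if $p\geq t$. Then \eqref{complex} is a complex of graded $R[T]$-modules.

Let $C^\nu(\phi)$ be its component of degree $\nu+t$. This is a complex of finitely generated free $R$-modules in degrees $0,\dots,d$. It commutes with base change, and
$$H_0(C^\nu(\phi))=S_{\nu+t}/N^{\nu+1}S_{t-1}.$$
We regard $C(\phi)=\bigoplus_{\nu\geq0}C^\nu(\phi)$ as a complex of $R[T]$-modules graded by $\nu$.

For $1\leq j\leq n$, let $Z_j$ be the image of the $j$-th differential in the Koszul complex of $T_1,\dots,T_n$, shifted so as to be generated in degree zero. Its component of degree $\nu$ is $R$-free of rank $\binom{\nu+n}{n-j}\binom{\nu+j-1}{\nu}$ (see \cite{BE}).

\begin{Proposition}\label{homology}
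\ \begin{enumerate}
\item[$(1)$] If $\phi:R^n\to R^r$ is surjective, then \eqref{complex} is exact.
\item[$(2)$] For the zero matrix, $H_0(C^\nu(0))=S_{\nu+t}$. As a graded $R[T]$-module, $H_p(C(0))$ is a direct sum of $\binom{t-p+r-1}{r-1}$ copies of $Z_p$ if $1\leq p\leq t$, and of $\binom{p-t+r-2}{r-1}$ copies of $Z_{r+p-1}$ if $t<p\leq d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1): After localizing and changing the basis of $R^n$, we may assume that $\phi=(1_r\mid0)$. Then $I_{r+1}(\Phi)=(T_{r+1},\dots,T_n)$ has grade $d-1$, so $K$ is acyclic. The module $H_0(K)$ is free of rank one over $R[T_1,\dots,T_r]$ with basis $y_0^{t-1}$. It therefore maps isomorphically onto $S$.

(2): The map $K_0\to S$ vanishes in degrees $\geq t$, and $K_t\to K_{t-1}$ is zero. Let $L$ be the Koszul complex of $T$. Then $K$ decomposes according to the monomials in $y_1,\dots,y_r$.

In homological degrees $<t$, a monomial of degree $b$ contributes the complex $L_{t-1-b}\to\cdots\to L_0$. In internal degrees $\geq t$ its only homology is $Z_{t-b}$, at the left end. In homological degrees $\geq t$, it contributes $L_n\to\cdots\to L_{r+t+b}$, ending in $K_{t+b}$. The only homology of this complex is $Z_{r+t+b}$, at the right end. In both cases the generators have internal degree $t$. The assertion follows, since $K_{p-1}$ has homological degree $p$ in \eqref{complex}.
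\end{proof}

Put $\rho_i(\nu,t)=\chi_{i+1}(C^\nu(0))$, computed over any field. Proposition \ref{homology} (2) gives this number explicitly, and shows that $\rho_i(\nu,1)=\rho_i(\nu)$. By (1), the alternating sum of the ranks of $C^\nu(\phi)$ is zero. In particular $\rho_0(0)=r$, and $\rho_1(0)=d-1$ if $d\geq2$.

\begin{Proposition}\label{euler}
Let $R$ be local, and assume that $0<\ell(\Coker\phi)<\infty$.
\begin{enumerate}
\item[$(1)$] We have $\chi_1(C^\nu(\phi))\geq0$, with equality if and only if $\depth R\geq d$.
\item[$(2)$] If $\dim R=d$, then $\chi(C^\nu(\phi))=\chi(K(\phi;0))\binom{\nu+n}{n}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X$ be a generic $r\times n$ matrix, let $\fkb$ be the sequence of the $rn$ elements $X_{ij}-c_{ij}$, and let $B$ be the localization of $R[X]$ at the maximal ideal containing $\fkb$. The ideal $I=I_r(X)B$ has grade $d$, and $C^\nu(X)\otimes B$ is exact outside $V(I)$ by Proposition \ref{homology} (1). By the acyclicity lemma, it resolves its zeroth homology $W$. So $W$ is perfect of grade $d$, and
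$$H_p(C^\nu(\phi))=\Tor_p^B(W,R)=H_p(\fkb;W).$$
The Auslander-Buchsbaum formula gives $\depth W=\depth R+rn-d$. As $W/\fkb W$ has finite length, $\fkb$ is $W$-regular exactly when $\depth W\geq rn$. Thus (1) follows from Serre's theorem.

By \cite[Proposition 2.4]{HH2}, we have $\ell(W_\fkp)=\binom{\nu+n}{n}\ell((B/I)_\fkp)$ for every minimal prime $\fkp$ of $I$. (It is stated there after localization at the graded maximal ideal, which contains all minimal primes of $I_r(X)$.) The associativity formula gives $\chi(\fkb;W)=\binom{\nu+n}{n}\chi(\fkb;B/I)$. Since $K(X;0)$ resolves $B/I$, this is (2).
\end{proof}

For a parameter module $N$ over $A$ with matrix $\phi$, one has $\chi(K(\phi;0))=\chi(K(\phi;1))=e(F/N)$ by \cite{BR,K}. Hence
\begin{equation}\label{defect}
\ell(S_{\nu+t}/N^{\nu+1}S_{t-1})-e(F/N)\binom{\nu+n}{n}=\chi_1(C^\nu(\phi)).
\end{equation}
This answers the question in \cite[Remarks 3.3]{HH2}, where the cases $t=1$, $\nu=0$ and $d=2$ were obtained.

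\begin{Corollary}\label{CM}
If $A$ is Cohen-Macaulay, then $\ell(S_{\nu+t}/N^{\nu+1}S_{t-1})=e(F/N)\binom{\nu+n}{n}$ for every parameter module $N$, every $\nu\geq0$ and every $1\leq t\leq d$. \qed
\end{Corollary}

In the rest of this section, $(R,\fkm,k)$ is local and $E$ is a finitely generated $R$-module of dimension $d$. A \emph{parameter matrix} for $E$ is an $r\times n$ matrix $\phi$ with entries in $\fkm$ such that $\phi_E:E^n\to E^r$ has a cokernel of finite length. For $E=A$ these are the matrices of the parameter modules, by the Eagon-Northcott bound on the height of determinantal ideals.

\begin{Lemma}\label{dense}
For every $s>0$, every $r\times n$ matrix with entries in $\fkm$ is congruent modulo $\fkm^s$ to a parameter matrix for $E$.
\end{Lemma}

\begin{proof}
This is the usual general position argument. For $q<r$, let $U_{j,q}$ be the closed subset of $\Supp E\setminus\{\fkm\}$ on which the first $j$ columns have rank at most $q$. We modify the columns in turn so that $\dim U_{j,q}\leq d-1-j+q$ for all $q<r$. Then $U_{n,r-1}$ is empty, as required.

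Suppose that this has been done for $j$. At the generic points of the components of $U_{j,q}$ of dimension $d-1-j+q$, the rank is exactly $q$. It suffices to move the next column out of the span of the previous ones at these finitely many primes, for all $q<r$. Number them $\fkp_1,\fkp_2,\dots$ so that no prime contains an earlier one. If a correction is needed at $\fkp_a$, add a suitable basis vector multiplied by an element of $\fkm^s\fkp_1\cdots\fkp_{a-1}\setminus\fkp_a$.
\end{proof}

Assume now that $h^i(E)=\ell(H^i_\fkm(E))$ is finite for $i<d$. The truncation $\tau^{<d}\RG_\fkm(E)$ is represented by a bounded complex of $\fkm$-torsion modules with cohomology of finite length. Choosing submodules by descending induction, we find a quasi-isomorphic subcomplex $Y=Y(E)$ whose terms have finite length. In particular $\fkm^sY=0$ for some $s$.

Refine the canonical truncations of $Y$ by composition series of its cohomology modules. This gives subcomplexes
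$$0=Y_{(0)}\subseteq Y_{(1)}\subseteq\dots\subseteq Y_{(l)}\simeq Y,\qquad Y_{(a)}/Y_{(a-1)}\simeq k[-i_a],$$
where each $i<d$ occurs $h^i(E)$ times among the $i_a$.

\begin{Lemma}\label{lc}
Let $C$ be a bounded complex of finitely generated free $R$-modules.
\begin{enumerate}
\item[$(1)$] Fix $q$, and put $D_a=\Coker\bigl(H_q(C\otimes Y_{(a)})\to H_{q+i_a}(C\otimes k)\bigr)$. Then
$$\chi_q(C\otimes Y)=\sum_{i<d}h^i(E)\chi_{q+i}(C\otimes k)-\sum_a\ell(D_a).$$
If $C$ has free homology, then all $D_a$ vanish.
\item[$(2)$] If $C$ lies in degrees $0,\dots,d$ and $C\otimes E$ has homology of finite length, then $H_p(C\otimes Y)\to H_p(C\otimes E)$ is bijective for $p\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): Take lengths in the exact sequence
$$\cdots\to H_q(C\otimes Y_{(a-1)})\to H_q(C\otimes Y_{(a)})\to H_{q+i_a}(C\otimes k)\to D_a\to0$$
and sum over $a$. If $C$ has free homology, it is homotopy equivalent to a free complex with zero differential, and then $D_a=0$.

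(2): We have $C\otimes E\simeq C\otimes\RG_\fkm(E)$. So the cone of $C\otimes Y\to C\otimes E$ is $C\otimes H^d_\fkm(E)[-d]$, which lies in degrees $\leq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{bound}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Parts (1) and (2) follow from the case $t=1$ of the next result. It says that the distance to the upper bound is itself a Hilbert function.

\begin{Theorem}\label{general}
Let $A$ be generalized Cohen-Macaulay, let $N$ be a parameter module in $F$, and let $1\leq t\leq d$. There is a finitely generated graded $k[T_1,\dots,T_n]$-module $D$, generated in degree zero, such that for all $\nu\geq0$
$$\ell(S_{\nu+t}/N^{\nu+1}S_{t-1})=e(F/N)\binom{\nu+n}{n}+\sum_{i<d}\rho_i(\nu,t)h^i(A)-\dim_k[D]_\nu.$$
If $\fkm^sY(A)=0$ and $N\subseteq\fkm^sF$, then $D=0$. If $\depth A>0$ and $D\neq0$, then some element of degree zero generates a free submodule of rank one of $D$.
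\end{Theorem}

\begin{proof}
Let $\phi$ be the matrix of $N$, and put $C=C(\phi)$ and $Y=Y(A)$. We have $C\otimes k=C(0)\otimes k$. By Proposition \ref{homology} (2), the $k[T]$-module $V_p=H_p(C\otimes k)$ is torsion-free and generated in degree zero for $p\geq1$. Put
$$D_a=\Coker\bigl(H_1(C\otimes Y_{(a)})\to V_{i_a+1}\bigr),\qquad D=\bigoplus_aD_a.$$
These maps are homogeneous and $A[T]$-linear, so $D$ is a graded $k[T]$-module generated in degree zero. The formula follows from \eqref{defect} and Lemma \ref{lc}, applied to each $C^\nu(\phi)$.

If the entries of $\phi$ kill $Y$, then $C\otimes Y_{(a)}=C(0)\otimes Y_{(a)}$. Each $C^\nu(0)$ has free homology, and hence $D=0$.

Finally, suppose that $\depth A>0$, so that all $i_b\geq1$. Let $a$ be the least index with $D_a\neq0$. For every $b$ we have an exact sequence
$$0\to D_b\to H_0(C\otimes Y_{(b-1)})\to H_0(C\otimes Y_{(b)})\to V_{i_b}.$$
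By induction on $b<a$, the $A[T]$-module $H_0(C\otimes Y_{(b)})$ has no associated prime other than $\fkm A[T]$. The sequence for $b=a$ then shows that $D_a$ is torsion-free over $k[T]$. Any nonzero element of degree zero in $D_a$ has the required property.
\end{proof}

Completion gives a bijection between the parameter modules over $A$ and over $\widehat A$, and it preserves their Buchsbaum-Rim functions. We use this freely from now on.

\begin{proof}[Proof of Theorem \ref{bound} (3)]
We may assume that $A$ is complete, and we take $t=1$. For some $i<d$, the Matlis dual of $H^i_\fkm(A)$ has in its support a prime $\fkp$ with $\dim A/\fkp=1$. By local duality,
\begin{equation}\label{prime}
\depth A_\fkp\leq i-1<d-1.
\end{equation}
By prime avoidance there is a system of parameters $x_1,\dots,x_d$ of $A$ with $x_2,\dots,x_d\in\fkp$. Over $A'=A[[v]]$ consider the $r\times n$ matrix
$$\phi(v)=\begin{pmatrix}
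v&x_2&\cdots&x_d&&&\\
&x_1&x_2&\cdots&x_d&&\\
&&\ddots&\ddots&&\ddots&\\
&&&x_1&x_2&\cdots&x_d
\end{pmatrix}.$$
For $s>0$, the matrix $\phi(x_1^s)$ is in echelon form of rank $r$ modulo each nonmaximal prime of $A$. It therefore defines a parameter module $N_s$.

Put $C=C^\nu(\phi(v))$ and $z=v-x_1^s$. Then $C/zC=C^\nu(\phi(x_1^s))$, and the modules $H_p(C)$ have dimension at most one. We have
$$\ell(H_0(C/zC))\geq\chi(z;H_0(C)),\qquad\chi(C/zC)=\sum_p(-1)^p\chi(z;H_p(C)).$$
Subtracting and using the associativity formula, we obtain
$$\Delta_{N_s}(\nu)\geq\sum_{\fkP}\ell\bigl(A'/(\fkP,z)\bigr)\chi_1(C_\fkP),$$
where $\fkP$ runs over the one-dimensional primes containing $I_r(\phi(v))$. All terms are non-negative by Proposition \ref{euler} (1). One of these primes is $\fkP=(\fkp,v)$, since it contains the first row. For this prime $\ell(A'/(\fkP,z))=\ell(A/(\fkp,x_1^s))\geq s$, so that
\begin{equation}\label{growth}
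\Delta_{N_s}(\nu)\geq s\,\chi_1(C_\fkP).
\end{equation}
The ring $R=A'_\fkP$ has depth less than $d$ by \eqref{prime}. Hence $\chi_1(C_\fkP)>0$ by Proposition \ref{euler} (1), which proves the first assertion.

Suppose that $A$ is unmixed. Then $R$ is unmixed of dimension $d\geq2$ and is not Cohen-Macaulay. By \cite[Theorem 2.1]{GGHOPV1}, every parameter ideal $Q$ of such a ring has $e_1(R/Q)<0$. Since $x_1$ is a unit in $R$, the matrix $\phi(v)$ is equivalent over $R$ to the direct sum of $1_{r-1}$ and a row generating a parameter ideal $Q$. Thus $\nu\mapsto\ell(H_0(C_\fkP))$ is the $(r-1)$-fold iterated sum of $\nu\mapsto\ell(R/Q^{\nu+1})$. By Proposition \ref{euler} (2),
$$\chi_1(C_\fkP)=c\binom{\nu+n}{n}-e_1(R/Q)\binom{\nu+n-1}{n-1}+O(\nu^{n-2})$$
for a constant $c$. Here $c\geq0$, because the left side is non-negative. Letting $\nu\to\infty$ in \eqref{growth} gives $-e_1(F/N_s)\geq s$.
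\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main} (1)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with modules over the regular local ring $(P,\fkn,k)$. Let $E$ be a generalized Cohen-Macaulay $P$-module of dimension $d$. For a parameter matrix $\phi$ put
$$\Delta(\phi;E)=\chi_1(K(\phi;1)\otimes E),\qquad J_r(E)=\sum_{i<d}\rho_i(0)h^i(E).$$
For $E=\widehat A$, the first number is colength minus multiplicity. The complex $K(\phi;1)$ is minimal, and its $p$-th term has rank $b_p(0)$ for $p\geq1$. So Lemma \ref{lc} gives $\Delta(\phi;E)\leq J_r(E)$, with equality when the entries of $\phi$ lie in a high power of $\fkn$.

We say that $E$ \emph{satisfies $(B_r)$} if $\Delta(\phi;E)$ is independent of the $r\times n$ parameter matrix $\phi$. Equivalently, it always equals $J_r(E)$. Thus $(B_1)$ means that $E$ is Buchsbaum.

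Let $(L,\partial)$ be the Koszul complex on a regular system of parameters of $P$, and put $\Omega^i=\partial L_i\subseteq L_{i-1}$ for $i\geq1$. If $i,j<\dim P$, then $H^j_\fkn(\Omega^i)$ is $k$ for $j=i$ and zero otherwise. The exactness of the Koszul complex over the associated graded ring of $P$ gives
\begin{equation}\label{strict}
\Omega^i\cap\fkn^rL_{i-1}=\fkn^{r-1}\Omega^i.
\end{equation}

\begin{Lemma}\label{split}
The multiplication map $\fkn^{r-1}\otimes\Omega^i\to\fkn^{r-1}\Omega^i$ has a section.
\end{Lemma}

\begin{proof}
Its kernel is $\Tor^P_{i+1}(P/\fkn^{r-1},k)$, which is killed by $\fkn$. An element of the kernel lying in $\fkn(\fkn^{r-1}\otimes\Omega^i)$ comes from the kernel of $\fkn^r\otimes\Omega^i\to\Omega^i$. But the map
$$\Tor^P_{i+1}(P/\fkn^r,k)\to\Tor^P_{i+1}(P/\fkn^{r-1},k)$$
is zero, by \eqref{strict} for $i+1$. So the kernel embeds in $(\fkn^{r-1}\otimes\Omega^i)\otimes k$, and is therefore a direct summand.
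\end{proof}

For $d\geq2$, let $\widetilde E$ be the module of sections of $E$ on the punctured spectrum. There is an exact sequence
$$0\to H^0_\fkn(E)\to E\to\widetilde E\to H^1_\fkn(E)\to0.$$
So $\widetilde E$ is finitely generated, has depth at least two, and has the same local cohomology as $E$ in degrees $\geq2$. Write $\overline E$ for the image of $E$ in $\widetilde E$.

\begin{Proposition}\label{lifting}
Let $d\geq2$. Then $E$ satisfies $(B_r)$ if and only if the following three conditions hold:
\begin{enumerate}
\item[$(a)$] $\fkn H^0_\fkn(E)=0$;
\item[$(b)$] $\widetilde E$ is Buchsbaum;
\item[$(c)$] For $1\leq i<d$ and every homomorphism $g:\Omega^i\to\widetilde E$, the restriction of $g$ to $\fkn^{r-1}\Omega^i$ lifts to $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\phi$ be a parameter matrix, and put $K=K(\phi;1)$ and $Z=\Ker\phi_{\widetilde E}$. The function $\chi(K\otimes-)$ vanishes on modules of finite length, so it takes the same value on $E$, $\overline E$ and $\widetilde E$. Comparing the cokernels of $\phi$ on these three modules gives
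\begin{align*}
\Delta(\phi;E)={}&\Delta(\phi;\widetilde E)+rh^0(E)+(d-1)h^1(E)\\
&-\ell\bigl(H^0_\fkn(E)^r\cap\phi E^n\bigr)-\ell\bigl((Z+\overline E^n)/\overline E^n\bigr).
\end{align*}
Recall that $\rho_0(0)=r$ and $\rho_1(0)=d-1$. Hence $\Delta(\phi;E)=J_r(E)$ if and only if $\Delta(\phi;\widetilde E)=J_r(\widetilde E)$ and
\begin{equation}\label{star}
Z\subseteq\overline E^n,\ \text{and $\phi$ kills every lift to $E^n$ of an element of $Z$.}
\end{equation}

\emph{Sufficiency.} Assume (a), (b) and (c). By the criterion of St\"uckrad and Vogel \cite[Ch.~I, Corollary 2.16]{SV}, condition (b) says that $\Ext^i_P(k,\widetilde E)\to H^i_\fkn(\widetilde E)$ is surjective for $i<d$. Lift a $k$-basis of each $H^i_\fkn(\widetilde E)$, and represent the lifts by maps $\Omega^i\to\widetilde E$. Since $d\leq\dim P$, we obtain a homomorphism
$$G=\bigoplus_{i=2}^{d-1}(\Omega^i)^{h^i(E)}\longrightarrow\widetilde E$$
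which is bijective on $H^j_\fkn$ for $j<d$. Therefore
$$Y(\widetilde E)\simeq\tau^{<d}\RG_\fkn(G)\simeq\bigoplus_{i=2}^{d-1}k^{h^i(E)}[-i],$$
and Lemma \ref{lc} (2) gives $\Delta(\phi;\widetilde E)=J_r(\widetilde E)$.

Moreover, the isomorphism $H_1(K\otimes Y(\widetilde E))\to H_1(K\otimes\widetilde E)$ factors through $H_1(K\otimes G)$. Thus $Z$ is generated by the images of $\Ker\phi_G$ and of $K_2\otimes\widetilde E$. The second image is accounted for by the maps $\Omega^1=\fkn\to\widetilde E$ given by elements of $\widetilde E$. So $Z$ is generated by vectors $g(z)$, where $g:\Omega^i\to\widetilde E$, $1\leq i<d$ and $z\in\Ker\phi_{\Omega^i}$.

Serre's dimension inequality \cite[Ch.~V]{Se} gives $\dim P/I_r(\phi)+d\leq\dim P$. Hence $I_r(\phi)$ has grade $d$, and $K$ is acyclic. The entries of $K_2\to K_1$ are maximal minors, so $\Ker\phi_P\subseteq\fkn^rP^n$. By \eqref{strict}, every $z\in\Ker\phi_{\Omega^i}$ has its entries in $\fkn^{r-1}\Omega^i$. By (c), the vector $g(z)$ has a lift to $E^n$ which is killed by $\phi$. By (a), any other lift is killed too. This proves \eqref{star}.

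\emph{Necessity of $(a)$ and $(b)$.} Assume $(B_r)$. Applying \eqref{star} to the zero vector, we see that the entries of all parameter matrices kill $H^0_\fkn(E)$. Lemma \ref{dense} gives (a).

Put $Y=Y(\widetilde E)$. Lemma \ref{lc} (1) gives
\begin{equation}\label{ineq}
\chi_1(C\otimes Y)\leq\sum_{i=2}^{d-1}h^i(E)\chi_{i+1}(C\otimes k)
\end{equation}
for every finite free complex $C$. Both sides are additive on direct sums. Both depend only on the part $C_{\geq2}$ of $C$, because $\depth\widetilde E\geq2$. Equality holds for $C=K(\phi;1)$ when $\phi$ is a parameter matrix. Since a power of $\fkn$ kills $Y$, Lemma \ref{dense} shows that it holds for \emph{every} $\phi$ with entries in $\fkn$.

Let $x=x_1,\dots,x_d$ be a system of parameters of $\widetilde E$. Take for $\phi$ the matrix with first row $(x_1,\dots,x_d,0,\dots,0)$ and all other rows zero. With $e_1,\dots,e_n$ the basis of $P^n$, the elements
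$$e_J\wedge e_{d+1}\wedge\dots\wedge e_n\otimes y_1^{|J|-2}\qquad(J\subseteq\{1,\dots,d\},\ |J|\geq2)$$
span a direct summand of the complex $K(\phi;1)_{\geq2}$. This summand is the part in degrees $\geq2$ of the Koszul complex of $x$. So \eqref{ineq} is an equality for that Koszul complex. Thus $\chi_1(x;\widetilde E)$ is independent of $x$, which is (b).

\emph{Necessity of $(c)$.} Fix $1\leq i<d$ and $g:\Omega^i\to\widetilde E$. For $m\in\overline E$, let $m^*\in E$ denote a lift. By (a), the product $cm^*$ is independent of the lift when $c\in\fkn$.

Let $\phi=(c_{aj})$ be any $r\times n$ matrix with entries in $\fkn$, and choose $\xi_j\in L_1$ with $\partial\xi_j=c_{1j}$. Let $\Lambda$ be the exterior algebra over $P$ on $\epsilon_1,\dots,\epsilon_n$, and put
$$\sigma_a=\sum_jc_{aj}\epsilon_j,\qquad w=\sum_{|J|=i}\epsilon_J\otimes\partial\xi_J\in\Lambda^i\otimes\Omega^i,$$
where $\epsilon_J$ and $\xi_J$ are exterior products. Then $\sigma_1w=\sum_{|J|=i+1}\epsilon_J\otimes\partial\partial\xi_J=0$. As $r+i\leq n$, we can form
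$$z=\epsilon_{r+i+1}\cdots\epsilon_n\,\sigma_2\cdots\sigma_r\,w\in\Lambda^{n-1}\otimes\Omega^i,$$
which is killed by every $\sigma_a$. Define $z_j\in\Omega^i$ by $\epsilon_jz=\epsilon_1\cdots\epsilon_n\otimes z_j$. Then $\sum_jc_{aj}z_j=0$ for all $a$. We claim that
\begin{equation}\label{relations}
g(z_j)\in\overline E\ \text{ for all }j,\qquad\sum_jc_{aj}\,g(z_j)^*=0\ \text{ for all }a.
\end{equation}

For parameter matrices this is \eqref{star}. In general, choose $c$ with $\fkn^c\widetilde E\subseteq\overline E$, and let $s>c$. Take a parameter matrix $\phi'\equiv\phi$ modulo $\fkn^{s+1}$, and corresponding elements $\xi'_j\equiv\xi_j$ modulo $\fkn^sL_1$. Then $g(z'_j)-g(z_j)\in\fkn^{s-c}\overline E$. Hence $g(z_j)\in\overline E$, and the sums in \eqref{relations} lie in $\fkn^{s-c}E$. As $s$ is arbitrary, the claim follows.

We apply \eqref{relations} to two kinds of matrices. Their nonzero entries are members of the chosen regular system of parameters, and each $\xi_j$ is the corresponding basis vector of $L_1$, or zero.

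First, let the first row be $(x_1,\dots,x_{i+1},0,\dots,0)$, with distinct $x_j$. For $a\geq2$, let row $a$ have a single nonzero entry $u_a$, in column $i+a$. Put $u=u_2\cdots u_r$ and $J=\{1,\dots,i+1\}$. Up to a common sign, $z_j=(-1)^ju\,\partial\xi_{J\setminus j}$ for $j\in J$. Since $i+1\leq\dim P$, these elements generate $\fkn^{r-1}\Omega^i$ as the entries vary. So $g(\fkn^{r-1}\Omega^i)\subseteq\overline E$, and the first row gives
\begin{equation}\label{rel1}
\sum_{j\in J}(-1)^jx_j\,g(u\,\partial\xi_{J\setminus j})^*=0.
\end{equation}

Second, if $r\geq2$, let the first row be $(x_1,\dots,x_i,0,\dots,0)$. Let the second row have entries $p,q$ in columns $i+1,i+2$ and zeros elsewhere, and keep the other rows as before. With $u'=u_3\cdots u_r$ and $J=\{1,\dots,i\}$, the second row gives
\begin{equation}\label{rel2}
p\,g(qu'\partial\xi_J)^*=q\,g(pu'\partial\xi_J)^*.
\end{equation}

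The module $\fkn^{r-1}\otimes\Omega^i$ is generated by the elements $u\otimes\partial\xi$, where $u$ is a monomial of degree $r-1$ and $\xi$ is a standard basis vector of $L_i$. Its relations come from the Koszul relations of $\Omega^i$ and from the relations $p\cdot(qu')=q\cdot(pu')$ of $\fkn^{r-1}$. By \eqref{rel1} and \eqref{rel2}, the rule $u\otimes\partial\xi\mapsto g(u\,\partial\xi)^*$ therefore defines a homomorphism $\fkn^{r-1}\otimes\Omega^i\to E$. Composing it with the section of Lemma \ref{split} proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Clearly (ii) implies (i). If (i) holds, then $A$ is generalized Cohen-Macaulay by Theorem \ref{bound} (3). By Theorem \ref{bound} (1), the constant value of $\Delta_N(0)$ is the upper bound, and equality follows for all $\nu$. This is (ii).

Put $E=\widehat A$ and $E'=\Hom_P(\fkn^{r-1},E)$. The natural map $E\to E'$ has kernel and cokernel of finite length, and Buchsbaum modules are generalized Cohen-Macaulay. So in comparing (i) and (iii) we may assume that $E$ and $E'$ are generalized Cohen-Macaulay. Then (i) says that $E$ satisfies $(B_r)$. Note that $H^0_\fkn(E')=\Hom_P(\fkn^{r-1},H^0_\fkn(E))$ is killed by $\fkn$ whenever $H^0_\fkn(E)$ is.

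If $d=1$, then $\Delta(\phi;E)$ is the length of the kernel of $\phi$ on $H^0_\fkn(E)^r$. By Lemma \ref{dense}, $(B_r)$ is equivalent to $\fkn H^0_\fkn(E)=0$. In that case $E'$ satisfies $(B_1)$ for the same reason.

Let $d\geq2$. We have $\widetilde{E'}=\Hom_P(\fkn^{r-1},\widetilde E)=\widetilde E$. By adjunction, a map $g:\Omega^i\to\widetilde E$ lifts to $E'$ if and only if the induced map $\fkn^{r-1}\otimes\Omega^i\to\widetilde E$ lifts to $E$. By Lemma \ref{split}, this holds if and only if the restriction of $g$ to $\fkn^{r-1}\Omega^i$ lifts to $E$. So conditions (b) and (c) for $E$ in rank $r$ are equivalent to conditions (b) and (c) for $E'$ in rank one. Proposition \ref{lifting}, applied to both modules, now gives the equivalence of (i) and (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main} (2)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

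Let $A$ be unmixed with $d\geq2$. We may assume that $A$ is complete. For (vi), this is because the closed points of $\Proj\Rees(N)$ lie over $\fkm$, and completing $A$ does not change their completed local rings.

The kernel of $\fkn^{r-1}\otimes_PA\to\fkm^{r-1}$ has finite length, and $\depth A>0$. Hence $\Hom_P(\fkn^{r-1},A)=\Hom_A(\fkm^{r-1},A)$, so (iii) and (iv) are equivalent.

Clearly (ii) implies (v). If (v) holds, then $A$ is generalized Cohen-Macaulay by Theorem \ref{bound} (3). Compare an arbitrary $N$ with a parameter module contained in $\fkm^sF$. As the two have the same $e_1$, the second alternative of Theorem \ref{bound} (2) cannot occur for $N$. Thus (ii) holds.

It remains to compare (v) and (vi). Over the punctured spectrum, $\Proj\Rees(N)$ is a projective bundle. So (vi) implies that $A_\fkp$ is Cohen-Macaulay for $\fkp\neq\fkm$, which excludes a prime as in \eqref{prime}. We may therefore assume that $A$ is generalized Cohen-Macaulay. Put $Y=Y(A)$.

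Consider pairs $(A_1,\lambda)$, where $A_1$ is a flat Noetherian local $A$-algebra with maximal ideal $\fkm A_1$ and $\lambda\in A_1^n$ is a unimodular row. For an $r\times n$ matrix $\phi$ with entries in $\fkm$, define the partial Euler characteristic
$$\theta(\lambda,\phi)=\chi_0\left(K\left(\begin{pmatrix}-\lambda\\ \phi\end{pmatrix};0\right)\otimes_AY\right),$$
with lengths taken over $A_1$. It depends only on $\phi$ modulo a fixed power of $\fkm$.

For $\phi=0$, column operations turn $\lambda$ into a basis vector. The generalized Koszul complex then has free homology, whose ranks do not depend on the pair. Thus $\theta_0=\theta(\lambda,0)$ is independent of the pair, and Lemma \ref{lc} (1) over $A_1$ gives
\begin{equation}\label{thetabound}
\theta(\lambda,\phi)\leq\theta_0.
\end{equation}

Now let $\phi$ be the matrix of a parameter module $N$, and take $t=1$. Since $\depth A>0$, the homology of $S\otimes Y$ lies in negative degrees. So for $p\geq0$, the module $H_{p+1}(C^\nu(\phi)\otimes Y)$ is the component of degree $\nu+1$ of $H_p(K(\Phi;0)\otimes Y)$. The latter is a finitely generated graded $A[T]$-module killed by a power of $\fkm$. Comparing the coefficients of $\nu^{n-1}$ in \eqref{defect}, we find for the pair $(A[T]_{\fkm A[T]},T)$ that
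\begin{equation}\label{thetae1}
\theta(T,\phi)=-e_1(F/N).
\end{equation}

Let $x$ be a closed point of $\mathbb P^{n-1}_A$ at which $T_j\neq0$, and let $O$ be its local ring. Choose $u=u_1,\dots,u_{n-1}\in O$ lifting a regular system of parameters of $O/\fkm O$. Then $O/(u)$ and the image $\lambda_x$ of the row $T/T_j$ form a pair as above. Let $O_N$ be the stalk at $x$ of the structure sheaf of $\Proj\Rees(N)\subseteq\mathbb P^{n-1}_A$. If it is nonzero, it has dimension $n$ by the dimension formula. We count the zero module as Cohen-Macaulay.

\begin{Lemma}\label{blowup}
We have $\theta(\lambda_x,\phi)\geq\theta(T,\phi)$, with equality if and only if $O_N$ is Cohen-Macaulay.
\end{Lemma}

\begin{proof}
Let $K$ be the complex of free $O$-modules obtained from $K(\Phi;0)$. It lies in degrees $0,\dots,d-1$. Put $M=K\otimes_AY$ and $Q=\Coker(M_0\to M_{-1})$. A bounded complex $M'$ of modules of finite length satisfies
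$$\chi_0(M')=\ell(\Coker(M'_0\to M'_{-1}))+\sum_{p\geq-1}(-1)^p\ell(M'_p).$$
Apply this to $M/uM$ and $M_{\fkm O}$, whose terms have the same lengths. Since $\ell(Q_{\fkm O})=\chi(u;Q)$, we obtain
$$\theta(\lambda_x,\phi)-\theta(T,\phi)=\ell(Q/uQ)-\ell(Q_{\fkm O})=\chi_1(u;Q).$$
By Serre's theorem this is non-negative, and it is zero exactly when $H^i_x(Q)=0$ for $i<n-1$. It therefore suffices to show that
\begin{equation}\label{shift}
H^i_x(O_N)\cong H^{i-1}_x(Q)\qquad(i<n).
\end{equation}

By Proposition \ref{homology} (1), the kernel of the surjection of complexes $K\to O_N$ has $\fkm$-torsion homology, and it lies in degrees $\geq0$. On the other hand $O_N$ has no $\fkm$-torsion, because $\Rees(N)\subseteq S$. Hence $\RG_\fkm(O_N)\simeq\tau_{\leq-1}\RG_\fkm(K)$.

The cone of $M\to\RG_\fkm(K)$ is $K\otimes_AH^d_\fkm(A)[-d]$, which lies in degrees $\leq-1$. We get an exact triangle
$$\tau_{\leq-1}M\longrightarrow\RG_\fkm(O_N)\longrightarrow K\otimes_AH^d_\fkm(A)[-d]\longrightarrow,$$
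where $\tau_{\leq-1}M=(Q\to M_{-2}\to M_{-3}\to\cdots)$.

For an $\fkm$-torsion $A$-module $U$, the module $O\otimes_AU$ is a direct limit of iterated extensions of $O/\fkm O$. So $H^i_x(O\otimes_AU)=0$ for $i<n-1$. It follows that $H^i_x$ vanishes on the third term of the triangle for $i<n$, and on the subcomplex $(M_{-2}\to M_{-3}\to\cdots)$ for $i\leq n$. This proves \eqref{shift}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (v). By \eqref{thetae1}, $\theta(T,\phi)$ is the same for all parameter matrices. Taking the entries in a high power of $\fkm$ shows that its value is $\theta_0$. By \eqref{thetabound}, equality holds in Lemma \ref{blowup} at every closed point. This is (vi).

Conversely, assume (vi). Apply Lemma \ref{blowup} at the $j$-th coordinate point, with $u=(T_l/T_j)_{l\neq j}$. We get $\theta(T,\phi)=\theta(\epsilon_j,\phi)$ for every parameter matrix, where $\epsilon_j\in A^n$ is the $j$-th unit row. By Lemma \ref{dense}, the same equality holds for every $\phi$ with entries in $\fkm$. Row operations show that $\theta(\epsilon_j,\phi)$ does not depend on the $j$-th column of $\phi$. As $j$ is arbitrary, $\theta(T,\phi)$ depends on no column at all. By \eqref{thetae1}, this is (v).
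\end{proof}

\begin{proof}[Proof of Corollary \ref{hierarchy}]
Condition (c) of Proposition \ref{lifting} becomes weaker as $r$ grows, so $\mathcal B_r\subseteq\mathcal B_{r+1}$. For $d=1$, we have seen that each class is defined by $\fkm H^0_\fkm(A)=0$. If $\depth A\geq2$, then $\Hom_P(\fkn^{r-1},\widehat A)=\widehat A$, and (iii) does not depend on $r$.

To see that the inclusions are strict, let $(R,\fkn_R)=k[[x_1,\dots,x_d]]$ with $d\geq2$. For $s\geq1$ consider the complete local domain
$$A=R\oplus\fkn_R^s\sqrt{x_1}\subseteq R[\sqrt{x_1}].$$
The ring on the right is regular. So the only nonzero local cohomology module of $A$ below degree $d$ is $H=H^1_\fkm(A)\cong R/\fkn_R^s$, on which $\fkn_R^s\sqrt{x_1}$ acts as zero. Likewise, the only possibly nonzero one for $\Hom_A(\fkm^{r-1},A)$ is $H/(0:_H\fkm^{r-1})$, in degree one. A module with a single such local cohomology module is Buchsbaum exactly when $\fkm$ kills it \cite[Ch.~I, Proposition 2.12]{SV}. By (iv), we have $A\in\mathcal B_r$ if and only if $\fkm^rH=0$, that is, if and only if $r\geq s$.
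\end{proof}

\begin{Remarks}
(1) For $d=2$, the formula in Theorem \ref{main} reads
$$\Delta_N(\nu)=h^1(A)\binom{\nu+r}{r}+h^0(A)\binom{\nu+r}{r-1}.$$
By the argument just given, an unmixed ring of dimension two lies in $\mathcal B_r$ if and only if $\fkm^rH^1_\fkm(A)=0$. For the cone over a locally Cohen-Macaulay projective curve, this says that $\fkm^r$ kills the Hartshorne-Rao module. So the $r$-Buchsbaum curves are characterized by multiplicities in rank $r$, just as the arithmetically Buchsbaum curves are in rank one.

(2) If \eqref{upper} is an equality for $\nu=0$, then $N$ is of linear type. Indeed, all $D_a$ vanish in the proof of Theorem \ref{general}. By induction on $a$, the module $H_1(C(\phi))=H_1(C(\phi)\otimes Y)$ is then generated by its component with $\nu=0$. For $t=1$, this module is the kernel of $A[T]\to\Rees(N)$ modulo $I_{r+1}(\Phi)$. Hence that kernel is generated by linear forms. In particular, every parameter module over a Buchsbaum ring is of linear type.
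\end{Remarks}

\end{document}
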